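# Convex $C^{1,1}$ extension without prescribed gradients: a chain criterion and the failure of the finiteness principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra and Mudarra characterized the 1-jets on a subset of a Hilbert space that extend to convex $C^{1,1}$ functions. We extend their theorem to the case where the gradient at each point is only required to lie in a given convex set of dimension at most $m$. An extension exists exactly when their inequality can be satisfied, with a uniform constant, between consecutive terms of every finite chain of points, using subgradients of the data. This determines the least Lipschitz constant of the gradient up to a factor depending only on $m$. In particular, it characterizes the restrictions of convex $C^{1,1}$ functions to arbitrary subsets of $\mathbb R^n$. We also show that this problem has no finiteness principle when $n\ge2$, which disproves a conjecture of Drake.

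## 1. Introduction

Let $H$ be a real Hilbert space with closed unit ball $\mathbb B$. Let $E\subset H$ be nonempty and $f:E\to\mathbb R$. For $x,y\in E$ and $p\in H$ put
$$D_{xy}(p)=f(y)-f(x)-\langle p,y-x\rangle,\qquad \partial f(x)=\{p: D_{xy}(p)\ge0\text{ for all }y\in E\}.$$
For $M>0$, call $(x,p)$ and $(y,q)$ *$M$-compatible* if
$$|p-q|^2\le 2M\min\{D_{xy}(p),D_{yx}(q)\}.\tag{1.1}$$

### Known results

**Theorem A** (Azagra–Mudarra [1]). *Let $G:E\to H$. There is a convex $F\in C^{1,1}(H)$ with $F=f$ and $\nabla F=G$ on $E$ and $\operatorname{Lip}(\nabla F)\le M$ if and only if $(x,G(x))$ and $(y,G(y))$ are $M$-compatible for all $x,y\in E$.*

For finite subsets of $\mathbb R^n$ this is also due to Taylor, Hendrickx and Glineur [10]. Explicit formulas for $F$ were given in [2, 3], and [2] treats $C^{1,\omega}$ functions and superreflexive spaces. Deck and Mudarra [4] improved the constants and obtained the sharp Lipschitz constant for $F$ itself. All these results require the whole gradient to be prescribed at every point of $E$.

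When only $f$ is given, one has Whitney's problem for convex functions. Without convexity, it is solved in $C^{1,1}(\mathbb R^n)$ by Shvartsman's *finiteness principle* [9]: it suffices to extend, with a uniform bound, from all subsets of at most $3\cdot2^{n-1}$ points.

For convex functions, the best results I know are those of Drake [5]. She proved a finiteness principle on the line. In $\mathbb R^n$ she assumed that $f$ has an $\eta$-strongly convex extension with $M$-Lipschitz gradient from every subset of at most $k(n)$ points. She then obtained a strongly convex extension from $E$ with $\operatorname{Lip}(\nabla F)\le C(n)M^2/\eta$. She conjectured that the bound can be improved to $CM$, independently of $\eta$. For $n\ge2$, her theorem gives nothing for data that are merely convex.

### New results

Suppose that a closed convex set $K(x)\subset H$ is given for each $x\in E$.

**Definition.** The pair $(f,K)$ satisfies the *chain condition with constant $M$* if, for every finite sequence $x_0,\dots,x_r$ in $E$, there are vectors $p_i\in K(x_i)\cap\partial f(x_i)$ such that $(x_{i-1},p_{i-1})$ and $(x_i,p_i)$ are $M$-compatible for $1\le i\le r$.

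Only consecutive terms are compared. A point may occur several times and may receive different vectors at different occurrences.

**Theorem 1.** *Suppose that $\dim K(x)\le m$ for all $x\in E$. Suppose also that some $K(x)$ is bounded, or that $E-E$ spans a dense subspace of $H$.*

*(a) If a convex $F$ satisfies $\operatorname{Lip}(\nabla F)\le M$ and*
$$F(x)=f(x),\qquad \nabla F(x)\in K(x)\qquad(x\in E),\tag{1.2}$$
*then the chain condition holds with constant $M$.*

*(b) If the chain condition holds with constant $M$, then there is a convex $F\in C^{1,1}(H)$ satisfying (1.2) with $\operatorname{Lip}(\nabla F)\le C(m)M$. The constant $C(m)$ depends only on $m$, and $C(0)=1$.*

The case $m=0$ is Theorem A, which we use in the last step of the proof. The new content is the case $m\ge1$. It includes a solution of Whitney's problem for convex $C^{1,1}$ functions.

**Corollary 2.** *Let $E\subset\mathbb R^n$ and $f:E\to\mathbb R$ be arbitrary. Then $f$ has a convex $C^{1,1}$ extension to $\mathbb R^n$ if and only if the chain condition holds with $K\equiv\mathbb R^n$ for some $M$. If $M_*$ is the infimum of these $M$, then*
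$$M_*\le\inf\{\operatorname{Lip}(\nabla F):F\text{ convex},\ F|_E=f\}\le C(n)M_*.$$

Chains cannot be replaced by subsets of bounded cardinality.

**Theorem 3.** *Let $n\ge2$ and $k\ge1$.*

*(a) There are a compact $E\subset\mathbb R^n$ and $f:E\to\mathbb R$ with no convex $C^{1,1}$ extension, although every restriction of $f$ to at most $k$ points has a convex extension with $\operatorname{Lip}(\nabla F)\le2$.*

*(b) For $0<\eta\le1/16$ there is a function $f$ on $3k+5$ points of $\mathbb R^n$ with the following properties. Every restriction to at most $k$ points has an $\eta$-strongly convex extension with $\operatorname{Lip}(\nabla F)\le3$. Every convex $C^{1,1}$ extension of $f$ has $\operatorname{Lip}(\nabla F)\ge 1/(40k^2\sqrt\eta)$.*

Thus Drake's conjecture fails in every dimension $n\ge2$, whatever finiteness number is chosen.

The criterion also holds for other moduli of continuity. Let $\omega$ be a concave increasing bijection of $[0,\infty)$, and set
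$$\Omega(t)=\int_0^t\omega^{-1}(s)\,ds,\qquad \Psi(M,d)=M\,\Omega^{-1}(d/M).$$
Replace (1.1) by
$$|p-q|\le\Psi\big(M,\min\{D_{xy}(p),D_{yx}(q)\}\big).\tag{1.3}$$
For $\omega(t)=t$ we have $\Psi(M,d)=\sqrt{2Md}$, so (1.3) is then (1.1). Write $\operatorname{Lip}_\omega(G)=\sup_{x\ne y}|G(x)-G(y)|/\omega(|x-y|)$.

**Theorem 4.** *Theorem 1, apart from the value of $C(0)$, holds with (1.3), $C^{1,\omega}$ and $\operatorname{Lip}_\omega$ in place of (1.1), $C^{1,1}$ and $\operatorname{Lip}$. The constant does not depend on $\omega$. If every $K(x)$ lies in $L\mathbb B$, then $F$ can also be taken $L$-Lipschitz.*

**Idea of the proof.** Condition (1.1) is a Lipschitz condition for a metric that depends on the unknown gradients. We fix this metric using the nearly optimal solutions. Optimality then yields an obstruction supported on boundedly many points. A chain through these points might evade the obstruction by using vectors that enlarge the metric. The main step, in Section 3, is to insert detours that prevent this at every point of the chain, including the points of the detours themselves.

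## 2. Two tools

Fix $m\ge1$ and put $N=2^{m+1}$. A *selection* of a family of sets $\Gamma(x)$ is a map $x\mapsto p_x\in\Gamma(x)$.

**Theorem B** (Fefferman–Shvartsman [6, Theorem 1.2]). *There is $\gamma=\gamma(m)\ge1$ with the following property. Let $V$ be a finite metric space, let $\lambda>0$, and let $\Gamma(x)\subset H$, $x\in V$, be nonempty closed convex sets of dimension at most $m$. If $\Gamma$ has a $\lambda$-Lipschitz selection on every subset of at most $N$ points, then it has a $\gamma\lambda$-Lipschitz selection on $V$.*

The cited theorem concerns compact sets. Since $V$ is finite, the version above follows by intersecting with a large ball.

The next lemma is a weak form of Matoušek's embedding of finite metric spaces into the line [7].

**Lemma 5.** *A metric space $(S,\rho)$ with $n$ points can be listed as $z_1,\dots,z_n$, starting at any prescribed point, so that*
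$$\sum_{i=a}^{b-1}\rho(z_i,z_{i+1})\le n^2\rho(z_a,z_b)\qquad(a<b).$$

*Proof.* We use induction on $n$. Let $n\ge2$ and $\Delta=\operatorname{diam}S$. The graph joining points at distance less than $\Delta/(n-1)$ is disconnected. So $S$ splits into two nonempty parts at distance at least $\Delta/(n-1)$.

Using the induction hypothesis, list first the part containing the prescribed point and then the other part. If $z_a,z_b$ lie in different parts, the sum is at most $(n-1)\Delta\le(n-1)^2\rho(z_a,z_b)$. ∎

## 3. Rigid walks

In this section $(V,\rho)$ is a finite metric space with a symmetric, reflexive adjacency relation.

A *string* with $k\ge0$ steps is a sequence $Y=(y_0,\dots,y_k)$ in $V$. Its length is $|Y|=\sum\rho(y_{i-1},y_i)$. It is a *walk* if consecutive terms are adjacent. We assume that any two points $x,y$ are joined by a *geodesic*, that is, a walk of length $\rho(x,y)$.

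For each $x\in V$ we are given a closed convex set $B(x)\subset H$ with $0\in B(x)$ and $\dim B(x)\le m$. We are also given nonempty compact convex sets $\sigma(x)=-\sigma(x)$ and a constant $C_0\ge1$ such that:

* **(H1)** $\sigma(x)\subset\sigma(y)+\rho(x,y)\mathbb B$ for all $x,y$.
* **(H2)** Each element of $\sigma(x)$ is the value at $x$ of a 1-Lipschitz selection of $B$ on $V$.
* **(H3)** Each 1-Lipschitz selection $h$ of $B$ on $V$ satisfies $h_x\in C_0\sigma(x)$ for all $x$.

Induction on the shape of such sets is an idea from the work of Fefferman and his collaborators on Whitney's problem; see [6].

A *$\lambda$-labelling* of a string $Y$ is a sequence $h_i\in B(y_i)$ with $|h_i-h_{i-1}|\le\lambda\rho(y_{i-1},y_i)$. Dividing it by any number at least $\max\{1,\lambda\}$ gives a 1-labelling. We use this rescaling without further comment.

A *$C$-realization* of $Y$ is a walk $W=(x_0,\dots,x_n)$ with *marks* $0\le t_0\le\dots\le t_k=n$ such that:

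* $x_0=y_0$, and $x_{t_i}=y_i$ for each $i$;
* the length of $W$ between $t_{i-1}$ and $t_i$ is at most $C\rho(y_{i-1},y_i)$.

The closed walk $(x_0,\dots,x_{t_0})$ is called the *head* of $W$.

**Proposition 6.** *For each $k$ there is $C=C(m,C_0,k)$ with the following property. Every string with at most $k$ steps has a $C$-realization $(x_0,\dots,x_n)$ all of whose 1-labellings satisfy $h_i\in C\sigma(x_i)$ for every $i$.*

For $0\le j\le m$ define the Kolmogorov widths
$$s_j(x)=\inf_{\dim L\le j}\ \max_{b\in\sigma(x)}\operatorname{dist}(b,L),$$
where $L$ ranges over linear subspaces of $H$. By (H1), each $s_j$ is 1-Lipschitz. Since $\sigma(x)\subset B(x)$, we have $s_0\ge\dots\ge s_m=0$. Put
$$\sigma_j(x)=\sigma(x)+s_j(x)\mathbb B\quad(0\le j\le m),\qquad \sigma_{-1}(x)=H.$$
For $j\ge0$ we have $\sigma_j(x)\subset\sigma(y)+(s_j(y)+2\rho(x,y))\mathbb B$. This gives the following transfer rule.

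**(T)** Let $h$ be a 1-labelling of a walk $(x_i)$, and let $A\ge1$. Suppose that $h_a\in A\sigma_j(x_a)$ and that the length between positions $a$ and $b$ is at most $As_j(x_b)$. Then $h_b\in4A^2\sigma_j(x_b)$.

### 3.1 Improving the bound at one point

**Lemma 7.** *Let $\Lambda=6C_0\sqrt m$, $0\le j\le m$ and $z\in V$. There is a string $Z=(z,z_1,\dots,z_l)$ with $l\le2mN$, contained in*
$$U=\{y:\rho(y,z)\le\Lambda s_j(z)\},$$
*such that every 1-labelling of $Z$ with $h_0\in\sigma_{j-1}(z)$ satisfies $h_0\in C\sigma_j(z)$. Here $C=C(m,C_0)$.*

*Proof.* Write $s=s_j(z)$. By John's theorem there is a centered ellipsoid $\mathcal E$ with $\mathcal E\subset\sigma(z)\subset\sqrt m\,\mathcal E$. Let $\alpha_1\ge\alpha_2\ge\cdots$ be its semiaxes, followed by zeros. Then $\alpha_{i+1}\le s_i(z)\le\sqrt m\,\alpha_{i+1}$.

Let $P$ be the orthogonal projection onto the span of the first $j$ axes, or of all the axes if there are fewer than $j$. Let $Q=I-P$. Then
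$$P\sigma_{j-1}(z)\subset2\sqrt m\,\sigma(z),\qquad |Qb|\le\sqrt m\,s\quad(b\in\sigma(z)).\tag{3.1}$$
For $j=0$ the first inclusion holds because $P=0$.

*Claim: if $h$ is a 1-Lipschitz selection of $B$ on $U$ and $Ph_z\in\sigma(z)$, then $|Qh_z|\le\Lambda s$.*

Suppose not. Since $V$ is finite, we can choose $R$ with $\Lambda s<R\le|Qh_z|$ and $U=\{y:\rho(y,z)<R\}$. By (H2) there is a 1-Lipschitz selection $u$ on $V$ with $u_z=Ph_z$. Put
$$t=R/|Qh_z|\le1,\qquad \chi=\big(1-\rho(\cdot,z)/R\big)_+,\qquad v=t\big(u+\chi(h-u)\big),$$
where $v=tu$ outside $U$.

Since each $B(y)$ is convex and contains $0$, $v$ is a selection of $B$ on $V$. On $U$, the function $t(h-u)$ is 2-Lipschitz and bounded by $3R$. Hence $t\chi(h-u)$ is 5-Lipschitz on $V$, and $v$ is 6-Lipschitz. By (H3) and (3.1),
$$R=|Qv_z|\le6C_0\sqrt m\,s=\Lambda s.$$
This contradiction proves the claim.

We next find $S\subset U$, with $z\in S$ and $\#S\le2mN+1$, such that every $\gamma^{-1}$-Lipschitz selection $h$ of $B$ on $S$ satisfies
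$$Ph_z\in\sigma(z)\ \Longrightarrow\ |Qh_z|\le2\sqrt m\,\Lambda s.\tag{3.2}$$
If $s=0$, take $S=U=\{z\}$ and use the claim. If $s>0$, let $e$ range over an orthonormal basis of $Q(\operatorname{span}B(z))$ and its negatives. There are at most $2m$ such vectors. Put
$$B_e=\{b\in B(z):Pb\in\sigma(z),\ \langle Qb,e\rangle\ge2\Lambda s\}.$$
If $B_e\ne\emptyset$, replace $B(z)$ by $B_e$. By the claim, the resulting family has no 1-Lipschitz selection on $U$. By Theorem B, it has no $\gamma^{-1}$-Lipschitz selection on some $S_e\subset U$ with at most $N$ points. Let $S$ be the union of $\{z\}$ and these sets $S_e$. A $\gamma^{-1}$-Lipschitz selection of $B$ on $S$ has $h_z\notin B_e$ for every $e$, which gives (3.2).

Let $Z$ list $S$ as in Lemma 5, starting at $z$. Take a 1-labelling of $Z$ with $h_0\in\sigma_{j-1}(z)$, and divide it by $\max\{\gamma(\#S)^2,2\sqrt m\}$. By (3.1), we may apply (3.2) to the result. Hence $h_0=Ph_0+Qh_0\in C\sigma_j(z)$. ∎

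### 3.2 Splitting a string into short strings

An *expansion* of a string $Y$ is a walk $X=(x_0,\dots,x_n)$ obtained by joining consecutive points of $Y$ by geodesics. We write $\tau_i$ for the position of $y_i$ in $X$, and $\ell(a,b)$ for the length of $X$ between positions $a$ and $b$.

**Lemma 8.** *Let $s:V\to[0,\infty)$ be 1-Lipschitz, and let $k,A\ge1$. Call a string $U=(u_0,\dots)$ short if it has at most $k$ steps and $|U|\le s(u_0)/2$. Suppose that each short string $U$ has been given an $A$-realization $W_U$ whose head has length at most $As(u_0)$.*

*Let $Y$ be any string with at most $k$ steps, with expansion $X$. Then there are positions $0=a_1<\dots<a_r$ and short strings $U_\nu$ starting at $x_{a_\nu}$ such that, with $C=C(A,k)$:*

1. *The juxtaposition $W=W_{U_1}\cdots W_{U_r}$ is a $C$-realization of $Y$ whose head has length at most $As(y_0)$.*
2. *The length of $W$ between the start of the piece $W_{U_\nu}$ and the mark $t_i$ is at most $C\big(s(x_{a_\nu})+\ell(a_\nu,\tau_i)\big)$.*

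*Proof.* Steps of length zero can be deleted and represented by coinciding marks. Define $\kappa>0$ by $(1+\kappa)^k=3/2$. Call step $i$ of $Y$ *long* if $\rho(y_{i-1},y_i)>\kappa s(y_{i-1})$.

We choose certain positions of $X$, called *bases*:

* Position $0$ is a base.
* For each long step $i$, position $\tau_{i-1}+1$ is a base.
* If $a\in(\tau_{i-1},\tau_i]$ is a base, then the first $a'\in(a,\tau_i]$ with $\ell(a,a')>\kappa s(x_a)$, if there is one, is also a base.

The bases $a_1<\dots<a_r$ divide the positions into consecutive blocks, each beginning with a base. Let $U_\nu$ consist of the points at the first position of the $\nu$th block, at the positions $\tau_i$ in it, and at its last position. Each position is taken once.

The steps of $U_\nu$ lie in different steps of $Y$, so there are at most $k$ of them. Each step $(u,u')$ of $U_\nu$ is either a whole step of $Y$ that is not long, or a part of a long step that starts at a base and ends before the next base. In both cases $\rho(u,u')\le\kappa s(u)$. Since $s$ is 1-Lipschitz,
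$$|U_\nu|\le\big((1+\kappa)^k-1\big)s(x_{a_\nu})=s(x_{a_\nu})/2.$$
So $U_\nu$ is short.

The end of one piece and the start of the next are consecutive points of $X$. Hence $W$ is a walk. It inherits its marks from the pieces, and its head is that of $W_{U_1}$.

If $a^-<a$ are consecutive bases in the same interval $(\tau_{i-1},\tau_i]$, then $s(x_a)\le(1+1/\kappa)\ell(a^-,a)$. In any interval $[\alpha,\beta]$ of positions, all but at most $k+1$ bases have such a predecessor in $[\alpha,\beta]$. Therefore
$$\sum_{a_\nu\in[\alpha,\beta]}s(x_{a_\nu})\le C\big(\min\{s(x_\alpha),s(x_\beta)\}+\ell(\alpha,\beta)\big).\tag{3.3}$$

Passing from $X$ to $W$ multiplies the length of each step of each $U_\nu$ by at most $A$. It keeps the edges between blocks, and it adds a head of length at most $As(x_{a_\nu})$ at each base. Thus (3.3) gives assertion 2.

The length of $W$ between $t_{i-1}$ and $t_i$ is at most
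$$A\rho(y_{i-1},y_i)+A\sum_{a_\nu\in(\tau_{i-1},\tau_i]}s(x_{a_\nu}).$$
If step $i$ is not long, the sum is empty. If it is long, (3.3) bounds the sum by $C\rho(y_{i-1},y_i)$. This proves assertion 1. ∎

### 3.3 Proof of Proposition 6

Constants in this proof depend only on $m,C_0,k$.

Call a walk $(x_0,\dots,x_n)$ *$(i,C)$-rigid* if every 1-labelling with $h_0\in\sigma_i(x_0)$ satisfies $h_a\in C\sigma(x_a)$ for all $a$. For $0\le j\le m$ and $i\in\{j-1,j\}$, consider the following statement.

> **P$(j,i)$.** For every $k$ there is $C$ such that each string $Y$ with at most $k$ steps and $|Y|\le s_j(y_0)/2$ has an $(i,C)$-rigid $C$-realization whose head has length at most $Cs_j(y_0)$.

Since $s_m=0$ and $\sigma_m=\sigma$, the statement P$(m,m)$ holds with one-point walks. We prove two implications.

**Step 1: P$(j,j)$ implies P$(j,j-1)$.**

Put $s=s_j$ and $\delta=1/(4\Lambda)$. Let $Y$ be as in the statement and put $x=y_0$. Let $W_Y$ be the realization given by P$(j,j)$.

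If $j\ge1$ and $s(x)\ge\delta s_{j-1}(x)/2$, then $\sigma_{j-1}(x)\subset(2/\delta)\sigma_j(x)$, and $W_Y$ suffices. So assume that $j=0$ or $s(x)<\delta s_{j-1}(x)/2$.

As in Ekeland's variational principle, choose $z\in V$ minimizing $s(\cdot)+\delta\rho(x,\cdot)$. Then $s(z)\le s(x)$ and $\rho(x,z)\le s(x)/\delta$. If $j\ge1$, it follows that $\rho(x,z)\le s_{j-1}(x)/2$, and hence
$$s(x)\le s_{j-1}(x)\le2s_{j-1}(z).\tag{3.4}$$

Let $Z=(z,z_1,\dots,z_l)$ be given by Lemma 7, and put $Y^*=(x,z,z_1,\dots,z_l)$. Then $|Y^*|\le Cs(x)$. Fix an expansion of $Y^*$, so that $z$ has position $\tau_1$. We claim that, if $u$ is the point at any position $a$ of this expansion, then
$$\ell(a,\tau_1)\le Cs(u).\tag{3.5}$$
Indeed, the choice of $z$ gives
$$s(u)\ge s(z)+\delta\big(\rho(x,z)-\rho(x,u)\big).$$
For $a\le\tau_1$, the right side is at least $\delta\ell(a,\tau_1)$. For $a>\tau_1$, the point $u$ lies on a geodesic between two points of $Z$, so $\rho(u,z)\le2\Lambda s(z)$. The right side is then at least $s(z)/2$, while $\ell(a,\tau_1)\le4mN\Lambda s(z)$. This proves (3.5).

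Apply Lemma 8 to $Y^*$, using the realizations given by P$(j,j)$ for strings with at most $2mN+1$ steps. We obtain a $C$-realization $W^*$ of $Y^*$ with $|W^*|\le Cs(x)$.

Let $W$ consist of $W^*$, then $W^*$ reversed, then $W_Y$. With the marks of $W_Y$, this is a $C$-realization of $Y$ whose head has length at most $Cs(x)$.

To prove rigidity, take a 1-labelling of $W$ whose first label lies in $\sigma_{j-1}(x)$. Consider either copy of $W^*$, reading the second copy backwards.

* The label at the mark $t_1$ of this copy lies in $C\sigma_{j-1}(z)$. This is vacuous for $j=0$, and follows from (T) and (3.4) for $j\ge1$.
* The labels at its marks $t_1,\dots,t_{l+1}$ form a $C$-labelling of $Z$. By Lemma 7, the label at $t_1$ lies in $C\sigma_j(z)$.
* Suppose a piece of $W^*$ starts at $u$. By Lemma 8(2) and (3.5), the length between that start and $t_1$ is at most $Cs_j(u)$. By (T), the first label of the piece lies in $C\sigma_j(u)$.
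* Each piece is $(j,C)$-rigid. So every label on this copy of $W^*$ lies in $C\sigma(v)$, where $v$ is the corresponding point.

In particular, the first label of $W_Y$ lies in $C\sigma(x)$. The rigidity of $W_Y$ controls the remaining labels. Hence $W$ is $(j-1,C)$-rigid.

**Step 2: for $j\ge1$, P$(j,j-1)$ implies P$(j-1,j-1)$.**

Let $|Y|\le s_{j-1}(y_0)/2$. Apply Lemma 8 with $s=s_j$ and the realizations given by P$(j,j-1)$. The resulting realization $W$ has total length at most $Cs_{j-1}(y_0)$.

Each piece starts at a point $u$ with $\rho(u,y_0)\le|Y|$, so $s_{j-1}(u)\ge s_{j-1}(y_0)/2$. If a 1-labelling of $W$ starts in $\sigma_{j-1}(y_0)$, then by (T) the first label of this piece lies in $C\sigma_{j-1}(u)$. The pieces are $(j-1,C)$-rigid, and therefore so is $W$, with a larger constant.

**Conclusion.** Alternating the two steps gives P$(0,-1)$. Given an arbitrary string with at most $k$ steps, apply Lemma 8 with $s=s_0$ and the realizations from P$(0,-1)$. Since $\sigma_{-1}=H$, every 1-labelling satisfies the required bound on every piece. ∎

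## 4. From chains to all pairs

We treat a general modulus $\omega$. A reader interested only in Theorem 1 may take $\Psi(M,d)=\sqrt{2Md}$.

The function $\Omega$ is convex. Moreover, $\Omega(t)/t^2$ is nondecreasing, because $\omega^{-1}$ is convex and vanishes at $0$. It follows that $\Psi$ is jointly concave and nondecreasing in each variable, and that for $R\ge1$,
$$\Psi(M,Rd)\le\sqrt R\,\Psi(M,d)\le\Psi(RM,d)\le R\,\Psi(M,d).\tag{4.1}$$

Let $V$ be a finite set. Let $\Gamma(x)\subset H$, $x\in V$, be nonempty closed convex sets of dimension at most $m$. For $x\ne y$, let $d_{xy}$ be a continuous affine function that is strictly positive on $\Gamma(x)$. Put $d_{xx}=0$. For a selection $p$ of $\Gamma$ define
$$\Phi(p)=\inf\{M>0:|p_x-p_y|\le\Psi(M,d_{xy}(p_x))\text{ for all }x,y\in V\}.$$
This function is finite and convex, and its sublevel sets are closed.

**Proposition 9.** *Suppose that the sublevel sets of $\Phi$ are bounded. Suppose that every finite sequence $x_0,\dots,x_r$ in $V$ admits $p_i\in\Gamma(x_i)$ with*
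$$|p_i-p_{i-1}|\le\Psi\big(1,\min\{d_{x_{i-1}x_i}(p_{i-1}),\,d_{x_ix_{i-1}}(p_i)\}\big)\qquad(1\le i\le r).\tag{4.2}$$
*Then $\min\Phi\le C(m)$.*

*Proof.* The minimum $\mu$ exists by compactness. We may assume $\mu\ge1$. All constants below depend only on $m$.

**Step 1: a metric.** Put
$$\mathcal S=\{p:\Phi(p)\le2\mu\},\qquad \Sigma(x)=\{p_x:p\in\mathcal S\},\qquad a_{xy}=\max_{\Sigma(x)}d_{xy}.$$
The sets $\mathcal S$ and $\Sigma(x)$ are compact and convex. Give each pair of points the weight
$$w(x,y)=\Psi(2\mu,\min\{a_{xy},a_{yx}\}),$$
which is positive for $x\ne y$. Let $\rho$ be the shortest-path metric for these weights. Call $x,y$ adjacent if $\rho(x,y)=w(x,y)$. Shortest paths are then geodesics in the sense of Section 3.

Every $p\in\mathcal S$ is 1-Lipschitz for $\rho$. Consequently
$$\Sigma(x)\subset\Sigma(y)+\rho(x,y)\mathbb B.\tag{4.3}$$

Conversely, suppose that $q$ is a $\lambda$-Lipschitz selection of $\Gamma$ and that $d_{xy}(q_x)\ge ta_{xy}$ for all $x,y$, where $0<t\le1$. By (4.1),
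$$|q_x-q_y|\le\lambda\Psi(2\mu,a_{xy})\le\lambda t^{-1/2}\,\Psi(2\mu,d_{xy}(q_x)).$$
Using (4.1) again, we get
$$\Phi(q)\le2\mu\max\{\lambda t^{-1/2},\lambda^2t^{-1}\}.\tag{4.4}$$

**Step 2: a central selection.** Let $\Delta(x)=\Sigma(x)-\Sigma(x)$, and let $c_x$ be the centroid of $\Sigma(x)$ in its affine hull. The classical Minkowski–Radon inclusion $c_x-\Sigma(x)\subset m(\Sigma(x)-c_x)$ gives
$$c_x+\Delta(x)/(m+1)\subset\Sigma(x).$$
Define
$$\Sigma'(x)=\tfrac1Nc_x+\big(1-\tfrac1N\big)\Sigma(x).$$
Given $x_1,\dots,x_N\in V$, not necessarily distinct, choose $p^i\in\mathcal S$ with $p^i_{x_i}=c_{x_i}$. The average of the $p^i$ is a 1-Lipschitz selection of $\Sigma'$ on $\{x_1,\dots,x_N\}$. By Theorem B, $\Sigma'$ has a $\gamma$-Lipschitz selection $g$ on $V$. With $\theta=1/(N(m+1))$, it satisfies
$$g_x+\theta\Delta(x)\subset\Sigma(x).\tag{4.5}$$
If $b\in\Sigma(x)$ maximizes $d_{xy}$, then (4.5) gives $d_{xy}(g_x+\theta(g_x-b))\ge0$. Hence
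$$d_{xy}(g_x)\ge\theta a_{xy}/2.\tag{4.6}$$

**Step 3: the hypotheses of Section 3.** Put
$$B(x)=\Gamma(x)-g_x,\qquad \sigma(x)=\frac{\theta}{\gamma+1}\Delta(x).$$
Property (H1) follows from (4.3).

If $b\in\sigma(x)$, then (4.5) gives $p\in\mathcal S$ with $p_x=g_x+(\gamma+1)b$. The selection $(p-g)/(\gamma+1)$ proves (H2).

For (H3), let $h$ be a 1-Lipschitz selection of $B$, and put $q=g+h/2$. This is the average of the two selections $g$ and $g+h$ of $\Gamma$, so $d_{xy}(q_x)\ge\theta a_{xy}/4$. By (4.4),
$$\Phi(q)\le C_1\mu,\qquad C_1=8(\gamma+1)^2/\theta.$$
Let $p^*$ minimize $\Phi$. By convexity, $p^*+(q-p^*)/C_1\in\mathcal S$. Thus $q_x-p^*_x\in C_1\Delta(x)$, and
$$h_x=2(q_x-g_x)\in2(C_1+1)\Delta(x).$$
This proves (H3) with $C_0=C_0(m)$.

Finally, $g_x+\sigma(x)\subset\Sigma(x)$, and $0\le d_{xy}\le a_{xy}$ on $\Sigma(x)$. Since $d_{xy}$ is affine,
$$d_{xy}(g_x+b)\le(1+R)a_{xy}\qquad(b\in R\sigma(x),\ R\ge0).\tag{4.7}$$

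**Step 4: an obstruction on $N$ points.** Put $\varepsilon=1/(4C_1)$. Suppose that $\Gamma$ had an $\varepsilon$-Lipschitz selection $u$. Then $q=(1-\varepsilon)u+\varepsilon g$ would be $\varepsilon(\gamma+1)$-Lipschitz, with $d_{xy}(q_x)\ge\varepsilon\theta a_{xy}/2$. By (4.4) we would have $\Phi(q)\le\mu/2$, which is impossible.

By Theorem B, there is therefore a set $S\subset V$ of at most $N$ points on which $\Gamma$ has no $(\varepsilon/\gamma)$-Lipschitz selection.

**Step 5: testing one chain.** List $S$ as in Lemma 5. Let $W=(x_0,\dots,x_r)$ be the realization of this string given by Proposition 6. Choose $p_i$ satisfying (4.2) along $W$. Let $\lambda\ge0$ be the least number such that
$$|p_i-p_{i-1}|\le\lambda\rho(x_{i-1},x_i)\qquad(1\le i\le r).$$
It is finite, since (4.2) gives equal vectors at equal consecutive points.

The vectors at the marks form a $CN^2\lambda$-Lipschitz selection of $\Gamma$ on $S$. By Step 4,
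$$\lambda\ge c(m)>0.\tag{4.8}$$

On the other hand, $h_i=p_i-g_{x_i}$ is a $(\lambda+\gamma)$-labelling of $W$. By Proposition 6, $h_i\in C(\lambda+\gamma)\sigma(x_i)$ for every $i$. By (4.7),
$$d_{x_iy}(p_i)\le Ra_{x_iy}\quad\text{for all }i,y,\qquad R=1+C(\lambda+\gamma).$$
The points $x=x_{i-1}$ and $y=x_i$ are adjacent, so (4.2) and (4.1) give
$$|p_i-p_{i-1}|\le\Psi(1,R\min\{a_{xy},a_{yx}\})\le\sqrt{\frac R{2\mu}}\,w(x,y)=\sqrt{\frac R{2\mu}}\,\rho(x,y).$$
Thus $2\mu\lambda^2\le1+C(\lambda+\gamma)$. Together with (4.8), this bounds $\mu$ in terms of $m$. ∎

### Proof of Theorems 1 and 4

For Theorem 4 we use the following counterpart of Theorem A, from [4, Theorem 1.3 and Section 3].

* The jet of a convex $F$ with $\operatorname{Lip}_\omega(\nabla F)\le M$ satisfies (1.3) for all pairs of points.
* A jet $(f,G)$ satisfying (1.3) for all pairs of points has a convex extension with $\operatorname{Lip}_\omega(\nabla F)\le8M/3$. If $G$ is bounded, one can also have $\operatorname{Lip}(F)=\sup_E|G|$.

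Necessity in both theorems follows by taking $p_i=\nabla F(x_i)$.

For sufficiency, it is enough to find a selection $G$ of $\Gamma(x)=K(x)\cap\partial f(x)$ that satisfies (1.3) for all pairs, with constant $C(m)M$. The sets $\Gamma(x)$ are closed and convex, and they are nonempty by the chain condition. If $m=0$, two-term chains give the result with constant $M$. So let $m\ge1$. Dividing $f$ and $K$ by $M$, we may assume $M=1$.

Choose a finite set $V_0\subset E$ and a point $x_*\in V_0$ such that one of the following holds:

* $K(x_*)$ is bounded;
* no nonzero vector of $\operatorname{span}K(x_*)$ is orthogonal to all $y-x_*$, $y\in V_0$.

This is possible by hypothesis, since $\operatorname{span}K(x_*)$ is finite-dimensional.

For a finite set $V$ with $V_0\subset V\subset E$ and for $0<\eta\le1$, put $d_{xy}=D_{xy}+\eta$ for $x\ne y$. If $\Phi(p)\le L$ with $L>0$, then
$$2L\,\Omega(|p_x-p_y|/L)\le D_{xy}(p_x)+D_{yx}(p_y)+2=\langle p_x-p_y,x-y\rangle+2.$$
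Since $\Omega$ is superlinear, $|p_x-p_y|$ is bounded in terms of $L$, $\omega$ and $|x-y|$. So is $D_{xy}(p_x)$, which lies between $0$ and $|p_x-p_y||x-y|$. By the choice of $V_0$, this bounds $p_{x_*}$. Hence $|p_x|\le R(x,L)$ for a number $R(x,L)$ independent of $V$ and $\eta$.

Proposition 9 now gives a selection $p^{V,\eta}$ on $V$ with $\Phi(p^{V,\eta})\le C(m)$. Extend it arbitrarily to a point of the compact product
$$\prod_{x\in E}\big(\Gamma(x)\cap R(x,C(m))\mathbb B\big).$$
Any cluster point $G$, as $V$ increases and $\eta\to0$, satisfies (1.3) for all pairs with constant $C(m)$. ∎

### Proof of Corollary 2

After a translation, assume $0\in E$, and let $P$ be the orthogonal projection onto $\operatorname{span}E$. Replacing each $p_i$ by $Pp_i$ preserves all the quantities $D_{xy}(p_i)$ and does not increase distances. Apply Theorem 1(b) with $H=K(x)=\operatorname{span}E$, and compose the extension with $P$. The lower bound on $\operatorname{Lip}(\nabla F)$ follows from Theorem A. ∎

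## 5. Proof of Theorem 3

It suffices to treat $n=2$. Extensions pass from $\mathbb R^2$ to $\mathbb R^n$ by composition with the orthogonal projection, and back by restriction. In part (b), we also add $\frac\eta2\sum_{i>2}x_i^2$ to keep strong convexity.

**The basic example.** Let $0<\varepsilon\le1/4$. For $0\le i\le k$, let $E_i$ consist of the three points
$$a_i=(i+\varepsilon,0),\qquad c_i=(i+\tfrac12,0),\qquad b_i=(i+1-\varepsilon,0).$$
Add $u=(\frac12,\frac12\sqrt\varepsilon)$ to $E_0$, and add $v=(k+\frac12,-\frac12\sqrt\varepsilon)$ to $E_k$. The set $E^\varepsilon=\bigcup_iE_i$ has $3k+5$ points. Put
$$\ell_i(t)=\varepsilon\big(it-i(i+1)/2\big),\qquad\text{so that}\qquad \ell_i(t)-\ell_{i-1}(t)=\varepsilon(t-i).$$
Define $f^\varepsilon(t,y)=\ell_i(t)$ on $E_i$, with the single exception $f^\varepsilon(v)=\ell_k(k+\frac12)-\varepsilon/2$.

**Claim 1.** *Every restriction of $f^\varepsilon$ to at most $k$ points has a convex extension with $\operatorname{Lip}(\nabla F)\le2$.*

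Such a subset misses some $E_{i_0}$. For $i\ne i_0$ put
$$P_i(t,y)=\ell_i(t)+q_iy,\qquad q_i=\begin{cases}0,&i<i_0,\\ \sqrt\varepsilon,&i>i_0.\end{cases}$$
Then $f^\varepsilon=P_i$ on $E_i$. Assign the gradient $\nabla P_i$ to the points of $E_i$.

Let $i,j\ne i_0$, let $r=|i-j|\ge1$, and let $(t,y)\in E_j$. Summing the differences of consecutive $\ell_i$ gives
$$\ell_j(t)-\ell_i(t)\ge r\varepsilon^2+\varepsilon r(r-1)/2.$$
If $r=1$, then $q_i=q_j$, and
$$(P_j-P_i)(t,y)\ge\varepsilon^2=|\nabla P_j-\nabla P_i|^2.$$
If $r\ge2$, then
$$(P_j-P_i)(t,y)\ge\frac{\varepsilon r(r-1)}2-\frac\varepsilon2\ge\frac{\varepsilon r^2}8,\qquad |\nabla P_j-\nabla P_i|^2\le\varepsilon^2r^2+\varepsilon\le\frac{\varepsilon r^2}2.$$
So all pairs are 2-compatible, and Theorem A proves the claim.

**Claim 2.** *Let $0\le\eta\le\varepsilon^2$. If a convex $F$ with $M$-Lipschitz gradient extends $f^\varepsilon+\frac\eta2|\cdot|^2$, then $M\ge1/(40k^2\varepsilon)$.*

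Write $D(x,y)=F(y)-F(x)-\langle\nabla F(x),y-x\rangle$.

The slopes of the chords of $F$ over $[a_i,c_i]$ and $[c_i,b_i]$ differ by at most $\eta/2$, and $\partial_1F(c_i)$ lies between them. Hence
$$D(c_i,a_i)\le\eta/4,\qquad D(c_i,b_i)\le\eta/4.$$
The slopes over $[c_{i-1},b_{i-1}]$ and $[b_{i-1},a_i]$ differ by $\frac\varepsilon2+\eta(\frac14+\frac\varepsilon2)\le\varepsilon$, and $\partial_1F(b_{i-1})$ lies between them. Hence
$$D(b_{i-1},a_i)\le2\varepsilon^2.$$
By Theorem A, $\nabla F$ changes by at most $2\varepsilon\sqrt M$ in each of the $3k$ steps of the sequence $c_0,b_0,a_1,c_1,\dots,a_k,c_k$.

On the other hand, $D(c_0,u)\ge0$ and $D(c_k,v)\ge0$ give
$$\partial_2F(c_0)\le\eta\sqrt\varepsilon/4,\qquad \partial_2F(c_k)\ge\sqrt\varepsilon-\eta\sqrt\varepsilon/4.$$
Therefore $6k\varepsilon\sqrt M\ge(1-\eta/2)\sqrt\varepsilon\ge\frac{31}{32}\sqrt\varepsilon$, which proves the claim.

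**Proof of (b).** Take $\varepsilon=\sqrt\eta$ and $f=f^\varepsilon+\frac\eta2|\cdot|^2$. Adding $\frac\eta2|\cdot|^2$ to the extensions in Claim 1 gives the required strongly convex extensions. Claim 2 gives the lower bound.

**Proof of (a).** For $\nu\ge1$ put $\varepsilon_\nu=4^{-\nu}$, $z_\nu=(2^{-\nu},0)$ and $r_\nu=c2^{-\nu}$, where $c>0$ is small depending on $k$. Let $E$ be the compact set consisting of $0$ and the disjoint clusters $z_\nu+r_\nu E^{\varepsilon_\nu}$. Define $f(0)=0$ and
$$f(z_\nu+r_\nu\xi)=\tfrac12|z_\nu|^2+r_\nu\langle z_\nu,\xi\rangle+r_\nu^2f^{\varepsilon_\nu}(\xi)\qquad(\xi\in E^{\varepsilon_\nu}).$$

Suppose that $f$ has a convex extension with $M$-Lipschitz gradient. Rescaling and subtracting an affine function gives such an extension of every $f^{\varepsilon_\nu}$, with the same $M$. Claim 2 with $\eta=0$ gives $M\ge4^\nu/(40k^2)$ for all $\nu$, which is impossible.

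Now let $S\subset E$ have at most $k$ points. In each cluster, take the gradients $p$ from the proof of Claim 1 for the points of $S$ in that cluster, and assign $z_\nu+r_\nu p$ to the corresponding points. Assign $0$ to the origin, which we regard as a cluster with $r=0$. Pairs in the same cluster are 2-compatible by scaling.

In the $\nu$th cluster, the assigned values and gradients differ from those of $|x|^2/2$ by $O(r_\nu^2)$ and $O(r_\nu)$ respectively. The implied constants depend only on $k$. If $x,y$ lie in different clusters, both of their scales $r$ are $O(c)|x-y|$. Their assigned gradients $p,q$ therefore satisfy
$$D_{xy}(p)=\big(\tfrac12+O(c)\big)|x-y|^2,\qquad |p-q|^2=(1+O(c))|x-y|^2,$$
and the first estimate also holds for $D_{yx}(q)$. For small $c$, these pairs are 2-compatible as well. Theorem A completes the proof. ∎

## 6. The hypotheses of Theorem 1 are needed

**The length of the chains cannot be bounded.** Fix $j$, and take the data of Theorem 3(b) with $k\ge(n+1)j+1$. Fix a chain $(x_i)$ with $j$ terms. For $y\in E$, consider the convex set of tuples $(p_i)\in\mathbb R^{nj}$ that are 3-compatible along the chain and satisfy $D_{x_iy}(p_i)\ge0$ for all $i$.

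Any $nj+1$ of these sets meet, by the extension property for $k$ points. By Helly's theorem they all meet. Thus chains with $j$ terms pass the test with $M=3$, while the extension constant is unbounded as $\eta\to0$.

**The constant must grow with $m$.** Every selector of the compact convex subsets of $\mathbb R^m$ has Lipschitz constant greater than $c\sqrt m$ for the Hausdorff distance, where $c>0$ is absolute [8]. By compactness, some finite family of distinct such sets $Q_1,\dots,Q_n$, with Hausdorff distances $\rho_{ij}$, has no $c\sqrt m$-Lipschitz selection. In $\mathbb R^m\oplus\mathbb R^n$ put
$$x_i=(0,Re_i),\qquad f=0,\qquad K(x_i)=Q_i\times\Big\{-R^{-1}\sum_j\rho_{ij}^2e_j\Big\}.$$
Then $D_{x_ix_j}=\rho_{ij}^2$ on $K(x_i)$. For large $R$, choosing successive nearest points verifies the chain condition with $M=1$. An extension with $L$-Lipschitz gradient gives a $\sqrt{2L}$-Lipschitz selection of the $Q_i$. Hence $C(m)\ge c^2m/2$.

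**The assumption of boundedness or dense span cannot be dropped.** In $\mathbb R^2$, take $E=\{(j,0):j\in\mathbb N\}$, $f=0$ and $K((j,0))=\{0\}\times[j,\infty)$. Every finite chain admits a constant choice of vectors. But Theorem A forces the gradient of any extension to be constant on $E$, which is impossible.

Two quantitative questions are not settled here. One is the true growth of $C(m)$. The other is the optimal loss in Drake's theorem for $n\ge2$, which by [5] and Theorem 3 lies between the orders $(M/\eta)^{1/2}$ and $M/\eta$.
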